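# Exact boundaries on trilinear R-parity violating SUSY from neutrino oscillation data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the region of the trilinear R-parity violating (RPV) couplings that reproduces a given neutrino mass matrix, keeping all nine $\lambda_{ijk}$ and all 27 $\lambda'_{ijk}$. The problem reduces to linear and quadratic equations and a single quartic. This holds at any loop order, at second order in the RPV parameters, if the remaining interactions conserve tau number. At one loop it also holds for generic flavor violating sleptons. For universal sleptons we write down every solution and show that the one-loop mass matrix places no upper limit on any single coupling. If the $\lambda$ loop alone generates a normal hierarchy, it does impose a lower limit. With $\kappa$ the loop factor, this is $\sum|\lambda_{ijk}|^2\ge 0.76\,|M_{\tau\tau}|/(|\kappa|m_em_\mu)$. The couplings then exceed the usual estimate by two orders of magnitude, and a bino LSP decays promptly for TeV-scale sleptons.

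## 1 Introduction

Supersymmetry (SUSY) without R-parity can generate neutrino masses with only the fields of the minimal supersymmetric standard model. The lepton number violating superpotential is [1]

$$
W=\epsilon_i\hat L_i\hat H_u+\tfrac12\lambda_{ijk}\hat L_i\hat L_j\hat E^c_k+\lambda'_{ijk}\hat L_i\hat Q_j\hat D^c_k ,\qquad \lambda_{ijk}=-\lambda_{jik}. \tag{1.1}
$$

The same couplings govern the decay of the lightest SUSY particle (LSP), so their allowed range matters for collider searches as well.

The review by Choudhury, Mondal and Mondal [2] presented the boundaries that oscillation data place on the bilinear couplings and noted that the trilinear analysis was missing. The bilinear study has since been extended [3]. A Markov chain analysis of the trilinear case appeared in Ref. [4]. It retains five of the 36 couplings, $\lambda_{i33}$ and $\lambda'_{i33}$, sets the Dirac phase to zero, and finds that these couplings are at most of order $10^{-4}$.

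The closest analytical treatment is that of Dreiner, Köhler and Nangia [5]. It covers rank-two mass matrices built from two flavor vectors, with flavor-diagonal sfermions. The Casas–Ibarra parametrization and its extensions [6] solve the analogous problem for Yukawa matrices. They do not directly incorporate the antisymmetry of $\lambda_{ijk}$, which ties the external flavor index to an index inside the loop. Kong [7] observed two consequences of this antisymmetry: the $\mu\tau$ block of the $\lambda$ loop has rank one when the first generation is dropped, and $M_{\tau\tau}$ receives no $m_\tau$ enhancement. To our knowledge, neither the solution for all nine $\lambda_{ijk}$ nor the lower limit derived below has been given before.

Section 2 sets up the model. In Section 3 we solve the neutrino mass equations for arbitrary masses, mixing angles and phases. Section 4 derives the resulting limits on the couplings. Flavor and collider implications follow in Sections 5 and 6, and Section 7 contains a summary.

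## 2 Model description

We work in the charged lepton mass basis and use $1,2,3$ and $e,\mu,\tau$ interchangeably as flavor indices. The neutrino mass matrix is $M=U^*{\rm diag}(m_1,m_2,m_3)U^\dagger$. The lepton–slepton loop contributes [1, 2]

$$
M^{\lambda\lambda}_{ij}=\frac1{16\pi^2}\sum_{k,l,m}\lambda_{ikl}\lambda_{jmk}\,m_{e_k}F_{ml}+(i\leftrightarrow j),\qquad
F_{ml}=\frac{(\tilde m^2_{LR})_{ml}}{m^2_{\tilde e_{Rl}}-m^2_{\tilde e_{Lm}}}\ln\frac{m^2_{\tilde e_{Rl}}}{m^2_{\tilde e_{Lm}}}. \tag{2.1}
$$

Further flavor mixing among the sleptons changes only the matrix $F$, which we leave general. Defining

$$
c_{ikl}=\lambda_{ikl}m_{e_l},\qquad (C_i)_{lk}=c_{ikl},\qquad S_{ml}=\frac{F_{ml}}{16\pi^2m_{e_l}},
$$

we obtain

$$
M^{\lambda\lambda}_{ij}={\rm tr}\big[(C_iC_j+C_jC_i)S\big]. \tag{2.2}
$$

Regard the $c_{ikl}$ as the structure constants of an antisymmetric product on $\mathbb C^3$. Then Eq. (2.2) keeps its form under any invertible change of basis $g$, with $S\to g^{-1}Sg$ and $M\to g^TMg$. Every diagonalizable $S$ can therefore be brought to the form ${\rm diag}(x_1,x_2,x_3)$.

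In that basis we write $w_{kl}=x_k+x_l$ and name the nine couplings

$$
p_{ik}=c_{ikk}\ \ (i\ne k),\qquad q_1=c_{231},\quad q_2=c_{312},\quad q_3=c_{123}.
$$

Equation (2.2) becomes $M^{\lambda\lambda}_{ij}=\sum_{k,l} w_{kl}c_{ikl}c_{jlk}$. Dropping the superscript, its entries are

$$
\begin{aligned}
M_{33}&=w_{11}p_{31}^2+w_{22}p_{32}^2-2w_{12}q_1q_2,\\
M_{13}&=w_{13}p_{31}p_{13}+w_{22}p_{32}p_{12}+q_2(w_{23}p_{23}-w_{12}p_{21}),\\
M_{23}&=w_{23}p_{23}p_{32}+w_{11}p_{21}p_{31}+q_1(w_{12}p_{12}-w_{13}p_{13}),\\
M_{11}&=w_{22}p_{12}^2+w_{33}p_{13}^2-2w_{23}q_2q_3,\\
M_{22}&=w_{11}p_{21}^2+w_{33}p_{23}^2-2w_{13}q_1q_3,\\
M_{12}&=w_{12}p_{12}p_{21}+w_{33}p_{13}p_{23}+q_3(w_{13}p_{31}-w_{23}p_{32}).
\end{aligned}\tag{2.3}
$$

Any contribution $M_0$ independent of $\lambda$, such as the tree-level mass or the $\lambda'\lambda'$ loop, is included by replacing $M$ with $M-M_0$.

We call the sleptons *universal* when $S=\frac\kappa2\mathbb 1$ with $\kappa\neq0$. This is the standard approximation [1, 4] for a common mass $\tilde m$ and a common trilinear parameter $A_e$, for which

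$$
\kappa=\frac{X_e}{8\pi^2\tilde m^2},\qquad X_e=A_e-\mu\tan\beta .
$$

## 3 Neutrino Physics

### 3.1 General slepton sector

Six quadratic equations in nine unknowns cannot usually be solved by radicals. Here they can, for a reason that does not depend on the one-loop approximation.

Suppose that the lepton number conserving part of the Lagrangian also conserves tau number. Each lepton number violating parameter, supersymmetric or soft, multiplies an operator with $L=1$ and $L_\tau\in\{1,0,-1\}$. The $\lambda$ couplings fall into three groups:

- $L_\tau=+1$: $\ \rho=(\lambda_{311},\lambda_{312},\lambda_{321},\lambda_{322})$.
- $L_\tau=0$: $\ y=(\lambda_{121},\lambda_{122},\lambda_{133},\lambda_{233})$.
- $L_\tau=-1$: $\ z=\lambda_{123}$.

A Majorana mass has $L=2$. At second order it is therefore a sum of products of two such parameters, without complex conjugates, at every loop order. The tau numbers of the two factors must add up to 2 in $M_{33}$, to 1 in $M_{a3}$ and to 0 in $M_{ab}$, where $a,b\in\{1,2\}$.

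Now fix all other parameters, including $\epsilon_i$, $\lambda'_{ijk}$ and the soft terms. The mass matrix must have the form

$$
M_{33}=Q(\rho), \tag{3.1}
$$

$$
M_{a3}=\sum_{n=1}^4L_{an}(\rho)\,y_n+\ell_a(\rho), \tag{3.2}
$$

$$
M_{ab}=Q_{ab}(y)+z\,Z_{ab}(\rho)+\ell_{ab}(\rho). \tag{3.3}
$$

Here $Q$ and $Q_{ab}$ are polynomials of degree at most two, while $L$, $Z$ and $\ell$ have degree at most one. Mixed bilinear–trilinear loops are included.

Equation (2.3) also has this form by inspection. What follows therefore applies at one loop to any diagonalizable $S$ as well, even when the sleptons violate every lepton flavor. The system is solved in four steps.

1. Choose three components of $\rho$ and obtain the fourth from Eq. (3.1).
2. If $L(\rho)$ has rank two, Eq. (3.2) restricts $y$ to a plane. Let $s,t$ be affine coordinates on it.
3. If $Z(\rho)\neq0$, two combinations of the three equations (3.3) are free of $z$. They are conics $\alpha_is^2+\beta_i(t)s+\gamma_i(t)=0$, $i=1,2$, with $\deg\beta_i\le1$ and $\deg\gamma_i\le2$. Eliminating $s$ gives the quartic
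$$
(\alpha_1\gamma_2-\alpha_2\gamma_1)^2=(\alpha_1\beta_2-\alpha_2\beta_1)(\beta_1\gamma_2-\beta_2\gamma_1). \tag{3.4}
$$
For each root $t$, the values of $s$ are the common roots of the two quadratics.
4. The remaining equation in (3.3) is linear in $z$.

Every solution with ${\rm rank}\,L=2$ and $Z\ne0$ arises in this way. Unless the two conics share a component, there are at most four solutions for each $\rho$. The allowed region of the 36 trilinear couplings is thus parametrized by 30 free complex numbers: the 27 $\lambda'_{ijk}$ and three components of $\rho$.

The exceptional values of $\rho$ cause no difficulty in Eq. (2.3), provided $w_{13}w_{23}M_{33}\ne0$. The coefficients of $(p_{13},p_{23})$ in $(M_{13},M_{23})$ have determinant $w_{13}w_{23}(p_{31}p_{32}+q_1q_2)$. There are two cases.

- If $Z=0$, then $q_1=q_2=0$ and $w_{13}p_{31}=w_{23}p_{32}\ne0$, so $L$ has rank two. One intersects three conics, and $z$ is free.
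- If $L$ has lower rank, then $Z\ne0$. When Eq. (3.2) is consistent, the extra coordinates on its solution space are treated as free parameters, and steps 3 and 4 are unchanged.

### 3.2 Degenerate first two generations

When only the staus are split from the other sleptons, $x_1=x_2=x$ and $x_3=x'$, square roots suffice. For a vector $v=(v_1,v_2)$ in the $e\mu$ plane we define

$$
R=\begin{pmatrix}p_{31}&-q_1\\ q_2&p_{32}\end{pmatrix},\qquad P(v)=p_{12}v_1+p_{21}v_2,\qquad T(v)=p_{13}v_1+p_{23}v_2 .
$$

We write $M(v,v')=v^TMv'$ and $v\wedge v'=v_1v'_2-v_2v'_1$, and denote the flavor basis vectors by $e_i$. Equation (2.3) is then equivalent to

$$
\begin{aligned}
M_{33}&=2x\,{\rm tr}R^2,\\
M(v,e_3)&=2x\,P({\rm adj}R\;v)+(x+x')\,T(Rv),\\
M(v,v)&=2x\,P(v)^2+2x'\,T(v)^2+2(x+x')\,q_3\;(Rv)\wedge v ,
\end{aligned}\tag{3.5}
$$

where ${\rm adj}$ denotes the adjugate matrix.

Let $Rv_\pm=r_\pm v_\pm$, and put $P_\pm=P(v_\pm)$ and $T_\pm=T(v_\pm)$. The $q_3$ term vanishes on eigenvectors, so that

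$$
\begin{aligned}
M_{33}&=2x(r_+^2+r_-^2),\\
M(v_\pm,e_3)&=2x\,r_\mp P_\pm+(x+x')\,r_\pm T_\pm ,\\
M(v_\pm,v_\pm)&=2x\,P_\pm^2+2x'\,T_\pm^2 .
\end{aligned}\tag{3.6}
$$

For generic $R$, each pair $(P_\pm,T_\pm)$ is one of the two intersections of a line with a conic. The coupling $q_3$ then follows linearly from $M(v_+,v_-)$. This exhibits the four solutions of Section 3.1.

### 3.3 Universal sleptons

For universal sleptons we absorb a factor $\sqrt\kappa$ into every $p$ and $q$, which sets all $w_{kl}=1$. We collect the couplings into a matrix $Y$ through

$$
\lambda_{ijk}=\frac{1}{\sqrt\kappa\,m_{e_k}}\sum_m\varepsilon_{ijm}Y_{mk},\qquad
Y=\begin{pmatrix}q_1&-p_{32}&p_{23}\\ p_{31}&q_2&-p_{13}\\ -p_{21}&p_{12}&q_3\end{pmatrix}=n+[a]. \tag{3.7}
$$

Here $n$ is symmetric and $[a]v=a\times v$. This decomposition is borrowed from the Bianchi classification of three-dimensional Lie algebras [8], although no Jacobi identity is imposed here.

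We have $n_{ii}=q_i$, $p_{12}=a_1+n_{23}$ and $p_{13}=a_1-n_{23}$, together with their cyclic permutations. Substitution into Eq. (2.3) gives

$$
M_{11}=2(a_1^2+n_{23}^2-n_{22}n_{33}),\qquad M_{12}=2(a_1a_2-n_{13}n_{23}+n_{12}n_{33}),
$$

and the other entries follow cyclically. The terms mixing $a$ and $n$ have cancelled, and

$$
M=2\,(aa^T-{\rm adj}\,n). \tag{3.8}
$$

Put $H=aa^T-M/2$, so that ${\rm adj}\,n=H$ and $\det H=(\det n)^2$. For $\det H\ne0$, the identity ${\rm adj}\,{\rm adj}\,n=(\det n)\,n$ gives

$$
\boxed{\,Y=[a]\pm\frac{{\rm adj}\,(aa^T-M/2)}{\sqrt{\det(aa^T-M/2)}}\,}\tag{3.9}
$$

Conversely, the same identity shows that Eq. (3.9) solves Eq. (3.8) for every $a\in\mathbb C^3$ with $\det H\ne0$.

If $\det H=0$, then $n$ is singular and can be written as $n=ff'^T+f'f^T$. Its adjugate is $-bb^T$ with $b=f\times f'$. The remaining solutions are therefore

$$
Y=[a]+ff'^T+f'f^T,\qquad M=2(aa^T+bb^T),\qquad b=f\times f'. \tag{3.10}
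$$

They occur only when a neutrino is massless. Equations (3.9) and (3.10) together give all solutions, and every $M$ is attained.

## 4 Limits on the trilinear couplings

Except in Section 4.5, we take universal sleptons and keep the normalization of Section 3.3.

### 4.1 Absence of upper limits

First let $\det M\ne0$. Choose a vector $f$ with no vanishing component and $f^TMf\ne0$, and set $a=t\,Mf/\sqrt{2f^TMf}$. Then $\det H=(t^2-1)\det(M/2)$.

At $t=1$ the matrix $H$ has rank two and annihilates $f$, so ${\rm adj}\,H$ is a nonzero multiple of $ff^T$. By Eq. (3.9), all nine couplings diverge as $t\to1$ while $M$ stays fixed.

If $M$ has rank two, a rotation of the pair $(a,b)$ in Eq. (3.10) moves $b$ off the coordinate axes. We can then choose $f$ with $b\cdot f=0$ and no vanishing component. The shift $f'\to f'+tf$ adds $2t\,ff^T$ to $Y$ without changing $M$.

The $\lambda'_{ijk}$ can take any values too, since every $M-M_0$ is attained. Upper limits on single couplings derived from these loops, including those of Ref. [4], therefore rely on restricting the set of couplings or excluding cancellations.

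### 4.2 A lower limit

We now assume that $M$ is given by the $\lambda\lambda$ loop alone. Define

$$
\mathcal N_k=\sum_{i<j}|\lambda_{ijk}|^2,\qquad \mathcal N=\mathcal N_e+\mathcal N_\mu+\mathcal N_\tau,\qquad u_k^2=|\kappa|\,m_{e_k}^2\mathcal N_k .
$$

In particular, $u_e^2=|q_1|^2+|p_{21}|^2+|p_{31}|^2$. The first line of Eq. (2.3) alone gives $\mathcal N\ge|M_{\tau\tau}|/(|\kappa|m_\mu^2)$. Using all six equations gives a much stronger limit.

We need the following quantities, which depend only on $M$:

$$
G_{ab}=M_{33}M_{ab}-M_{a3}M_{b3},\qquad \Delta=G_{22}=M_{\mu\mu}M_{\tau\tau}-M_{\mu\tau}^2 .
$$

For $\Delta\ne0$ we factorize $v^TGv=\Delta(v_2-\eta_1v_1)(v_2-\eta_2v_1)$ and set

$$
\gamma=\max_i\sqrt{1+|\eta_i|^2},\qquad h^2=\frac{\sum_i|M_{i3}|^2}{|\Delta|},\qquad \omega=h+\gamma. \tag{4.1}
$$

Label the eigenvalues of $R$ so that $|r_+|\ge|r_-|$. The vectors

$$
v_\pm=(-q_1,\ r_\pm-p_{31})
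$$

satisfy $Rv_\pm=r_\pm v_\pm$ by the characteristic equation. One of them may vanish, which does not affect the identities below.

Let $g_\pm=r_\pm P_\pm-r_\mp T_\pm$. Equation (3.6), with $2x=2x'=1$, gives

$$
g_\pm^2=v_\pm^TGv_\pm,\qquad r_\pm g_\pm=M_{33}P_\pm-r_\mp M(v_\pm,e_3)=W(v_\pm),
$$

where $W(v)=M_{33}P(v)-M({\rm adj}R\;v,e_3)$ is linear in $v$. Since $v_+-v_-=(r_+-r_-)e_2$, we obtain the exact relation

$$
r_+g_+-r_-g_-=(r_+-r_-)\,\big(M_{33}p_{21}-M_{13}q_1-M_{23}p_{31}\big). \tag{4.2}
$$

The last factor contains only the three couplings to $\hat E^c_1$. By the Cauchy–Schwarz inequality its modulus is at most $h\sqrt{|\Delta|}\,u_e$.

Each linear factor of $v_\pm^TGv_\pm/\Delta$ equals $r_\pm-p_{31}+\eta_iq_1$, which differs from $r_\pm$ by at most $\gamma u_e$. Hence

$$
|g_+|\ge\sqrt{|\Delta|}\,\big(|r_+|-\gamma u_e\big),\qquad |g_-|\le\sqrt{|\Delta|}\,\big(|r_-|+\gamma u_e\big).
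$$

Inserting these bounds into Eq. (4.2), we find

$$
|r_+|^2-|r_-|^2-\gamma u_e\big(|r_+|+|r_-|\big)\le h\,u_e\big(|r_+|+|r_-|\big),
$$

and therefore $|r_+|-|r_-|\le\omega u_e$. On the other hand,

$$
|M_{33}|=|r_+^2+r_-^2|\le\big(|r_+|-|r_-|\big)^2+2|\det R| .
$$

In terms of the original couplings, every solution thus satisfies

$$
\boxed{\,\frac{|M_{\tau\tau}|}{|\kappa|}\le 2m_em_\mu\,\big|\lambda_{311}\lambda_{322}-\lambda_{312}\lambda_{321}\big|+\omega^2m_e^2\,\mathcal N_e\,}\tag{4.3}
$$

Both terms on the right carry the electron mass.

The modulus of the determinant in Eq. (4.3) is at most $\sqrt{\mathcal N_e\mathcal N_\mu}$. With $\xi=\omega^2m_e/(2m_\mu)$, the right-hand side is then bounded by $m_em_\mu(2\xi\mathcal N_e+2\sqrt{\mathcal N_e\mathcal N_\mu})$. The bracket is a quadratic form in $(\sqrt{\mathcal N_e},\sqrt{\mathcal N_\mu})$ with largest eigenvalue $\xi+\sqrt{1+\xi^2}$, so

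$$
\mathcal N\ \ge\ \mathcal N_e+\mathcal N_\mu\ \ge\ \frac{1}{\xi+\sqrt{1+\xi^2}}\;\frac{|M_{\tau\tau}|}{|\kappa|\,m_em_\mu}. \tag{4.4}
$$

No expansion in the charged lepton masses has been made in passing from Eq. (2.3) to Eq. (4.4). The result holds for either hierarchy whenever $\Delta\neq0$.

### 4.3 Normal hierarchy

The condition $\Delta=0$ is a vanishing-minor texture, which is known to require the inverted hierarchy [9]. For the normal hierarchy (NH) we can bound $\omega$ uniformly.

We use the $3\sigma$ ranges of NuFit 7.0 for NH in the ATM-IC23 analysis [10]:

$$
\sin^2\theta_{12}\le0.3212,\qquad \sin^2\theta_{13}\le0.0240,\qquad \sin^2\theta_{23}\le0.581,
$$

$$
\Delta m^2_{21}=(7.241\text{–}7.662)\times10^{-5}\ {\rm eV}^2,\qquad \Delta m^2_{31}=(2.469\text{–}2.563)\times10^{-3}\ {\rm eV}^2 .
$$

They imply $|U_{e1}|^2\ge0.6625$, $|U_{\tau3}|^2\ge0.4089$ and $m_3/m_2<5.95$.

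Since $\Delta=({\rm adj}\,M)_{11}$,

$$
|\Delta|=\big|U_{e1}^2m_2m_3+U_{e2}^2m_1m_3+U_{e3}^2m_1m_2\big|\ge(2|U_{e1}|^2-1)\,m_2m_3\ge0.325\,m_2m_3 . \tag{4.5}
$$

The roots are $\eta_{1,2}=(-G_{12}\pm\sqrt{-\det G})/\Delta$, and the two terms in the numerator satisfy

$$
|G_{12}|=|({\rm adj}\,M)_{12}|\le m_2m_3,\qquad |\det G|=|M_{33}\det M|\le(m_2m_3)^2 .
$$

Thus $|\eta_i|\le2/0.325$ and $\gamma<6.24$. Likewise, $\sum_i|M_{i3}|^2\le m_3^2$ gives $h^2<5.95/0.325$, so $h<4.28$.

It follows that $\omega<10.6$ and $\xi<0.272$. For every NH spectrum and all CP phases,

$$
\boxed{\,\mathcal N\ge0.76\,\frac{|M_{\tau\tau}|}{|\kappa|\,m_em_\mu}\,}\tag{4.6}
$$

This is more than 150 times the limit obtained from $M_{\tau\tau}$ alone.

The triangle inequality gives $|M_{\tau\tau}|\ge0.4089\,m_3-0.5911\,m_2$, which decreases with $m_1$. We find $|M_{\tau\tau}|>12.8$ meV for $m_1\le10$ meV, and $|M_{\tau\tau}|>5.2$ meV for $m_1\le30$ meV. For $\tilde m=1$ TeV and $|X_e|=10$ TeV one has $|\kappa|m_em_\mu=6.84$ eV. Hence

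$$
\mathcal N>\Big(\frac{\tilde m}{1\ {\rm TeV}}\Big)^2\,\frac{10\ {\rm TeV}}{|X_e|}\times
\begin{cases}1.4\times10^{-3}, & m_1\le10\ {\rm meV},\\ 5.7\times10^{-4}, & m_1\le30\ {\rm meV}.\end{cases}\tag{4.7}
$$

At this reference point, the first line gives $\sqrt{\mathcal N}>0.037$. The usual estimate $|\kappa|m_\tau^2|\lambda_{233}|^2\simeq0.05$ eV gives $|\lambda_{233}|\simeq3.5\times10^{-4}$ for the same parameters.

### 4.4 The smallest couplings

We now show that the scaling in Eq. (4.4) is exact by computing the leading behavior of the true minimum $\mathcal N_{\min}$. Keep $M$, $\kappa$, $m_\mu$ and $m_\tau$ fixed, with $\Delta\ne0$, and let $m_e\to0$. The equations for $p$ and $q$ do not involve these lepton masses.

Consider couplings of the form

$$
p_{21}=p_{31}=0,\quad q_1=s,\quad (q_2,q_3,p_{12},p_{13})=\frac{(A_2,A_3,B_2,B_3)}{s},\quad (p_{23},p_{32})=s\,(\pi_2,\pi_3).
$$

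Equation (2.3) becomes

$$
\begin{aligned}
M_{22}&=s^2\pi_2^2-2A_3, & M_{33}&=s^2\pi_3^2-2A_2, & M_{23}&=s^2\pi_2\pi_3+B_2-B_3,\\
s^2M_{11}&=B_2^2+B_3^2-2A_2A_3, & M_{12}&=B_3\pi_2-A_3\pi_3, & M_{13}&=A_2\pi_2+B_2\pi_3 .
\end{aligned}
$$

At $s=0$ the solutions are

$$
A_2=-\frac{M_{33}}2,\qquad A_3=-\frac{M_{22}}2,\qquad B_2=\frac{M_{23}\pm\sqrt\Delta}2,\qquad B_3=\frac{-M_{23}\pm\sqrt\Delta}2, \tag{4.8}
$$

with $\pi_{2,3}$ fixed by the last two equations.

The Jacobian is block triangular. Its nontrivial determinants are $2(B_2+B_3)=\pm2\sqrt\Delta$ and $B_2B_3+A_2A_3=\Delta/2$, both nonzero. By the implicit function theorem, each solution extends to small $s$ with corrections of order $s^2$.

Along these families,

$$
|\kappa|\,\mathcal N=\frac{|s|^2}{m_e^2}+\frac{D_\pm^2}{|s|^2}+O(1),\qquad D_\pm^2=\frac{|A_2|^2+|B_2|^2}{m_\mu^2}+\frac{|A_3|^2+|B_3|^2}{m_\tau^2}.
$$

The choice $|s|^2=m_eD_\pm$ gives $|\kappa|\mathcal N=2D_\pm/m_e+O(1)$.

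For the converse, take any sequence of solutions with $m_e\to0$ and $m_e\mathcal N$ bounded. Then $u_e\to0$, while $u_eu_\mu$ and $u_eu_\tau$ remain bounded. The equations for $M_{22}$ and $M_{33}$ show that $p_{23}$ and $p_{32}$ are bounded too. Along a subsequence,

$$
q_1(q_2,q_3,p_{12},p_{13})\to(A_2,A_3,B_2,B_3),\qquad (p_{23},p_{32})\to(\sigma_2,\sigma_3).
$$

Multiply the $M_{11}$ equation by $q_1^2$, and the $M_{12}$ and $M_{13}$ equations by $q_1$. In the limit, the six equations read

$$
M_{22}=\sigma_2^2-2A_3,\qquad M_{33}=\sigma_3^2-2A_2,\qquad M_{23}=\sigma_2\sigma_3+B_2-B_3,
$$

$$
B_2^2+B_3^2=2A_2A_3,\qquad B_3\sigma_2-A_3\sigma_3=0,\qquad A_2\sigma_2+B_2\sigma_3=0 .
$$

Substituting the first line into $\Delta$ and using the second gives $\Delta=(B_2+B_3)^2$. The homogeneous system for $\sigma_{2,3}$ then has determinant $\Delta/2\ne0$, so $\sigma_2=\sigma_3=0$ and Eq. (4.8) holds.

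Finally,

$$
m_e|\kappa|\,\mathcal N\ge2|q_1|\sqrt{u_\mu^2/m_\mu^2+u_\tau^2/m_\tau^2},
$$

and the lower limit of the right-hand side is at least $2D_\pm$. We conclude that

$$
\lim_{m_e\to0}m_e\,\mathcal N_{\min}=\frac1{|\kappa|}\min_\pm\left[\frac{|M_{\tau\tau}|^2+|M_{\mu\tau}\pm\sqrt\Delta|^2}{m_\mu^2}+\frac{|M_{\mu\mu}|^2+|M_{\mu\tau}\mp\sqrt\Delta|^2}{m_\tau^2}\right]^{1/2}. \tag{4.9}
$$

On the families above, $u_e\to0$ and $2|\det R|\to|M_{\tau\tau}|$. The coefficient 2 in Eq. (4.3) therefore cannot be reduced.

### 4.5 Non-degenerate staus

The factor $1/(m_em_\mu)$ survives a splitting of the staus. We return to the normalization of Section 3.2, with $u_k^2=m_{e_k}^2\mathcal N_k$, and assume $xx'(x+x')M_{\tau\tau}\ne0$.

Suppose that a sequence of solutions has $u_e^2+u_eu_\mu\to0$. Since $|\det R|\le u_eu_\mu$, we have $r_-\to0$ and $r_+^2\to M_{33}/2x$. We also have

$$
v_+-r_+e_2\to0,\qquad P_+=-q_1p_{12}+(r_+-p_{31})p_{21}\to0 .
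$$

Eliminating $T_+$ from Eq. (3.6) gives, in the limit,

$$
\Delta+\frac{(x-x')^2}{4xx'}\,M_{\mu\mu}M_{\tau\tau}=0. \tag{4.10}
$$

For NH, Eq. (4.5) implies $|\Delta|>0.054\,m_3^2$. For $2/3\le x'/x\le3/2$, the second term in Eq. (4.10) is at most $m_3^2/24<0.042\,m_3^2$ in modulus, so no such sequence exists.

All solutions therefore satisfy $u_e^2+u_eu_\mu\ge c$ for some $c>0$ depending only on $M$, $x$ and $x'$. Since $u_e^2+u_eu_\mu\le m_em_\mu\mathcal N$, this gives $\mathcal N\ge c/(m_em_\mu)$. We have not determined $c$ in this case.

## 5 Flavor Observables

Couplings as large as those in Eq. (4.7) need not induce $\mu\to3e$ at tree level. With flavor-diagonal sneutrinos, that amplitude is proportional to $\lambda_{i11}\lambda^*_{i12}$ or $\lambda_{i11}\lambda^*_{i21}$. Both vanish on the families of Section 4.4, where $\lambda_{211}=\lambda_{311}=0$.

On these families Eq. (4.8) instead fixes, as $s\to0$,

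$$
\lambda_{312}\lambda_{321}\to\frac{M_{\tau\tau}}{2\kappa\,m_em_\mu}.
$$

The modulus of this product controls muonium–antimuonium conversion through tau sneutrino exchange [11]. We have not performed a global analysis of loop-induced flavor violation. Such constraints can only remove solutions, so they cannot weaken the lower limits.

## 6 Collider analysis

Multilepton searches such as Ref. [12] assume that the LSP decays promptly. Under the assumptions of Section 4.3, this follows from the neutrino data.

Consider a bino LSP with $m_\tau\ll m_{\tilde\chi}\ll\tilde m$. Each $\lambda_{ijk}$ with $i<j$ opens the channels $\nu_ie_je^c_k$ and $\nu_je_ie_k^c$, together with their conjugates.

In each channel, slepton exchange generates the three operators $O_a=(\tilde\chi f_a)(f_bf_c)$, with $(a,b,c)$ cyclic. Their coefficients are $\sqrt2g'\lambda_{ijk}/\tilde m^2$ times the hypercharges $(-\frac12,-\frac12,1)$. The Fierz identity $O_1+O_2+O_3=0$ reduces the sum to a single operator with coefficient $C=3g'\lambda_{ijk}/(\sqrt2\tilde m^2)$.

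The corresponding three-body width is $|C|^2m_{\tilde\chi}^5/(6144\pi^3)$. Summing over channels, we obtain at leading order

$$
\Gamma=\frac{3g'^2m_{\tilde\chi}^5}{1024\pi^3\tilde m^4}\,\mathcal N .
$$

With $g'^2=0.128$ and $m_1\le10$ meV, Eq. (4.7) gives

$$
c\tau\lesssim1.2\ \mu{\rm m}\ \Big(\frac{100\ {\rm GeV}}{m_{\tilde\chi}}\Big)^5\Big(\frac{\tilde m}{1\ {\rm TeV}}\Big)^2\frac{|X_e|}{10\ {\rm TeV}} . \tag{6.1}
$$

This limit holds for every flavor structure of $\lambda_{ijk}$. A bino in this mass regime with a macroscopic decay length, found together with TeV-scale universal sleptons, would exclude the $\lambda\lambda$ loop as the sole origin of a hierarchical NH spectrum.

## 7 Summary

We have solved the neutrino mass constraint on the trilinear RPV couplings without selecting a subset of them. At second order in the RPV parameters, tau number conservation reduces the problem to a quartic at any loop order. The coefficients have been given explicitly for the one-loop $\lambda\lambda$ contribution, where the reduction also covers generic slepton flavor violation. For universal sleptons, Eqs. (3.9) and (3.10) list every solution.

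These solutions show that the one-loop mass matrix gives no upper limit on any single trilinear coupling. When the $\lambda\lambda$ loop is the only source of neutrino mass and the sleptons are universal, it gives the lower limit (4.6) for the normal hierarchy. The scale of this limit is set by $m_em_\mu$, and Eq. (4.9) shows that this scaling is exact. A prompt decay of a bino LSP follows for TeV-scale sleptons.

The numerical limits are one-loop statements. If bilinear terms, $\lambda'$ couplings or higher-order effects contribute appreciably, the constraint must be solved again as in Section 3, and the couplings can be much smaller. Combining the exact solution with flavor and Higgs data remains to be done.
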